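# Ground State and Critical Field of Giant Gravitons in Electric/Magnetic Melvin Geometry

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

By comparing round D3-branes, Huang (hep-th/0602019) argued that a magnetic Melvin field $B$ favors the giant graviton over the point-like graviton, while an electric field $E$ destabilizes it. We correct the Ramond-Ramond flux used there and minimize the energy over closed branes that expand into the deformed $S^5$, with arbitrary shape, topology, velocity and Born-Infeld field. For $B^2+2E^2\le2$, $|E|<1$ we find the exact minimum at every angular momentum. It consists of maximal giants and at most one smaller round giant. In particular, the electric field favors the giant, which reverses the earlier conclusion. The magnetic field stabilizes the round giant only up to a critical value $B_c\approx2.213$. Above it an $l=1$ mode grows in a window of angular momenta, which we determine exactly. At strong field we obtain the minimum energy to leading order in $B$. It is periodic in the angular momentum and is approached by a non-spherical brane. The lower bounds come from isoperimetric inequalities and do not use supersymmetry.

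## 1 Introduction

Giant gravitons were discovered by McGreevy, Susskind and Toumbas [1]. They are round D3-branes that rotate on the $S^5$ of $AdS_5\times S^5$ and are held open by the Ramond-Ramond (RR) flux. Supersymmetry makes them degenerate with the point-like graviton and forbids any lighter configuration [2]. Their vibration modes were found in [3]. Expanded branes also occur without supersymmetry [4]. In the marginal deformations studied in [5] they are either degenerate with the point-like graviton or heavier.

Huang [6] considered the Melvin geometries constructed in [7]. He concluded that a magnetic field makes the giant lighter than the point-like graviton up to a critical angular momentum, and that an electric field makes it heavier. He reported a similar lowering in some dipole backgrounds [8]. The most complete results of this kind known to us are those of Georgiou and Zoakos [9] for the null Melvin twist. They found a lighter giant, the instantons leading to it and, in the pp-wave limit, a stable vibration spectrum. These works treat a symmetric ansatz or small vibrations about it. They leave open whether the giant is the ground state once its energy depends on the deformation.

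In this paper we study that question in the Melvin geometries. We measure the energy $H$ and angular momentum $P$ in units of the D3-brane charge $N$, and write $H_0(P)$ for the infimum of $H$ over the states defined at the end of this section. We prove three results.

1. For $B^2+2E^2\le2$ and $|E|<1$ we have $H_0(n+x)=n+\varepsilon(x)$, where $n\ge0$ is an integer, $0\le x<1$, and $\varepsilon(x)$ is the energy of the lightest round giant (Theorem 1).
2. For $E=0$ and $0<P<1$ that giant has no growing mode if $B\le B_c\approx2.213$. For $B>B_c$ it is unstable in an explicit interval of $P$ (Theorem 2).
3. For $E=0$ and large $B$ we have $H_0=\frac{2B}{3\pi}\sin^3\chi+O(1)$, where $\pi x=\chi-\sin\chi\cos\chi$ (Theorem 3).

Our energy bound is in the spirit of generalized calibrations [10], with an isoperimetric inequality taking the place of the calibration. Isoperimetric inequalities were applied to a different probe problem in [11]. Combining a radial change of variables with a rearrangement is a known method for weighted inequalities [12], and we adapt it to the weight that arises here.

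Section 2 treats both fields together. Sections 3 and 4 specialize to the magnetic and electric cases, and section 5 discusses the results.

We first describe the backgrounds. Put $s=\sin^2\theta$ and $c=\cos^2\theta$, and start from

$$ds_0^2=\rho^2(-dt^2+dx_1^2+f\,dx_2^2+dx_3^2)+\frac{d\rho^2}{\rho^2f}+d\theta^2+c\,d\phi^2+s\,d\Omega_3^2,\qquad f=1-\frac{\mu}{\rho^4},\tag{1.1}$$

$$C^{(0)}_4=\Xi\wedge dt\wedge dx_3+s^2\,d\phi\wedge{\rm vol}_3,\qquad \Xi=(\rho^4-\mu)\,dx_1\wedge dx_2 .\tag{1.2}$$

For $\mu=0$ this is $AdS_5\times S^5$. For $\mu=1$, with $x_2$ of period $\pi$, it is the AdS soliton [13], which ends smoothly at $\rho=1$. The coordinate $x_3$ is noncompact. Define

$$k=B\,\partial_\phi-E\,\partial_t,\qquad \Delta=1+\rho^2|k|^2=1+B^2\rho^2c-E^2\rho^4,\qquad |E|<1.\tag{1.3}$$

Norms, dots and the one-form $k^\flat$ always refer to $ds_0^2$. The TsT transformation along $x_3$ and $k$ ([14], eqs. (3.2) and (3.8) of Imeroni) gives the metric $g$ and the fields

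$$ds^2=ds_0^2-\frac{\rho^2}{\Delta}\left[(k^\flat)^2+|k|^2dx_3^2\right],\qquad B_2=\frac{\rho^2}{\Delta}\,k^\flat\wedge dx_3,\qquad e^{-2\Phi}=\Delta ,\tag{1.4}$$

together with $\sum_qC_q\wedge e^{B_2}=C_4^{(0)}\pm E\,\Xi$. The D3-brane action is therefore

$$S=\frac{N}{2\pi^2}\left[-\int d^4\sigma\,e^{-\Phi}\sqrt{-\det(\gamma+\mathcal F)}+\int\left(C_4^{(0)}\pm E\,\Xi\wedge F\right)\right],\qquad\mathcal F=F+B_2,\tag{1.5}$$

where $\gamma$ is the induced metric. The undetermined sign will play no role.

The S-dual of (1.4) has metric $\Delta^{1/2}ds^2$ and dilaton $e^\Phi=\Delta^{1/2}$. For $\mu=0$ and a single field it is the Melvin geometry of [6,7]. D3-brane dynamics is S-duality invariant [15], so we may use (1.5). Our treatment differs from [6] in two ways.

1. The five-form on $S^5$ is undeformed. In [6] it is multiplied by $\sqrt{1+B^2\rho^2c}$ or by $1-E^2\rho^4$. Both choices violate the Bianchi identity $dF_5=0$ of that frame.
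2. For $\mu=0$ a brane at rest at $\rho=1$ is at a turning point and then falls inward. For $\mu=1$ it is in equilibrium and has the same Hamiltonian. Our energy bounds hold for both values of $\mu$, and the vibration modes refer to $\mu=1$. For $\mu=0$, scaling turns a bound for $\rho\ge1$ into one for $\rho\ge\rho_0$, with $(B,E,H)$ replaced by $(B\rho_0,E\rho_0^2,H/\rho_0)$.

By a *state* we mean piecewise smooth initial data for (1.5) on a closed oriented three-manifold $\Sigma$, not necessarily connected. The data satisfy the Gauss law and $-\det(\gamma+\mathcal F)>0$. We require that the brane lies in the region $\rho\ge1$, $E^2\rho^4<1$, and that **$\Xi$ pulls back to zero on $\Sigma$**. The last condition excludes dual giants. It holds for every brane lying in the deformed $S^5$, and more generally whenever $x_1$ is constant on each component.

For such states the Wess-Zumino term contributes nothing to $H$ or to the electric displacement. Its contribution to $P$ is

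$$V=\frac1{2\pi^2}\int_\Sigma s^2\,{\rm vol}_3 .\tag{1.6}$$

We take $P\ge0$ throughout.

## 2 Giant Graviton in Electric/Magnetic Melvin Spacetime

### 2.1 Round giant graviton

Take four tangent vectors with no $x_3$ component. By (1.4) their deformed and undeformed Gram matrices differ by a matrix of rank one, and so

$$e^{-2\Phi}\det\gamma=\left(1+\rho^2|k_\perp|^2\right)\det\gamma_0 ,\tag{2.1}$$

where $k_\perp$ is the part of $k$ normal to the four vectors. For a round brane at $\rho=1$, with constant $\theta$ and $\phi=\omega t$, this gives

$$L=-s^{3/2}\sqrt G+s^2\omega,\qquad G=1-ac,\qquad a(\omega)=\omega^2-(B+E\omega)^2 .\tag{2.2}$$

Put $D=1-E^2$ and $W(s,\omega)=s^{3/2}\sqrt G+\omega(P-s^2)$. The function $W$ is strictly concave in $\omega$ for $0<s<1$. The energy of the round brane is

$$H_r(s)=\max_\omega W=\frac{BE}{D}(P-s^2)+\sqrt{1+\frac{B^2c}{D}}\,\sqrt{\frac{(P-s^2)^2}{Dc}+s^3}.\tag{2.3}$$

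The condition $a\le1$ defines an interval $\omega_-\le\omega\le\omega_+$, with

$$\omega_\pm=\frac{BE\pm\sqrt{1+B^2-E^2}}{1-E^2},\qquad\omega_-<0,\qquad \omega_+\ge1 .\tag{2.4}$$

Since $a(1)=1-(B+E)^2$, we have $\omega_+>1$ unless $B+E=0$. The point-like graviton has energy $H_r(0)=\omega_+P$. The maximal giant, $s=1$, has $H=P=1$.

For $0\le P<1$ define

$$\varepsilon(P)=\min_sH_r(s),\qquad \bar H(s)=\max_{\omega_-\le\omega\le\omega_+}W(s,\omega).$$

We claim that

$$\bar H(s)\ge\varepsilon(P)\qquad\text{for all } 0\le s\le1 .\tag{2.5}$$

For $P=0$ this follows by taking $\omega=0$. For $P>0$ note that

$$W(s,\omega_\pm)=\omega_\pm P+(1-\omega_\pm)s^2,\qquad \partial_\omega W(s,\omega_\pm)=P-s^2-\tfrac12a'(\omega_\pm)\,sc .$$

Both derivatives are positive at $s=0$ and negative at $s=1$. There are three cases.

- If $\partial_\omega W(s,\omega_+)>0$, then $\bar H=W(s,\omega_+)$. Increase $s$ until this derivative first vanishes. On the way $\bar H$ does not increase, and at the end $\bar H=H_r\ge\varepsilon$.
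- If $\partial_\omega W(s,\omega_-)<0$, then $\bar H=W(s,\omega_-)$. Decrease $s$ and argue in the same way.
- Otherwise $\bar H=H_r$.

This proves (2.5).

Now let $B+E\ne0$ and $0<P<1$. For small $s>0$ the first case applies and $\bar H<\omega_+P$. Hence

$$\varepsilon(P)<\omega_+P .\tag{2.6}$$

The minimum of $H_r$ therefore lies at $0<s<1$. There $\bar H=H_r$ by (2.5), so the angular velocity satisfies $a\le1$. We call this solution the *round giant*.

### 2.2 Energy of an arbitrary brane

Let $T$ be the tangent trivector of the projection of $\Sigma$ to $S^5$, let $\zeta=\partial_\phi$, and define

$$A_a=\frac1{2\pi^2}\int_\Sigma d^3\sigma\,\sqrt{|T|^2-a\,|\zeta\wedge T|^2}.$$

We show that every state obeys

$$H\ \ge\ A_{a(\omega)}+\omega\,(P-V)\qquad\text{for all }\omega_-\le\omega\le\omega_+ .\tag{2.7}$$

By continuity we may assume $a(\omega)<1$.

*Convexity.* Use $t$ as worldvolume time. Its slices are spacelike because $g^{tt}=E^2\rho^2-\rho^{-2}<0$. At fixed spatial data, $R=-\det(\gamma+\mathcal F)$ is a quadratic polynomial in the velocities $(\dot X,F_{0i})$. With $M_{ij}=\gamma_{ij}+\mathcal F_{ij}$,

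$$R=\det M\left[-\gamma_{00}+(\gamma_{0i}+\mathcal F_{0i})(M^{-1})^{ij}(\gamma_{0j}-\mathcal F_{0j})\right].$$

Consider a change $\delta\dot X=U$ of the velocities, and put $\xi=M^{-1}(\delta\gamma_{0\,\cdot}-\delta\mathcal F_{0\,\cdot})$. The quadratic part of the bracket is

$$-g\left(U-\xi^i\partial_iX,\;U-\xi^j\partial_jX\right)\le0 .$$

Thus $R$ is concave, and the Born-Infeld Lagrangian $\mathcal L=-e^{-\Phi}\sqrt R$ is convex where $R\ge0$. If $p$ denotes the Born-Infeld momenta of the state, its energy density is then at least $p\cdot w-\mathcal L(w)$ for any trial velocity $w$ with $R\ge0$.

We choose the trial velocity

$$\partial_0X=K\equiv\partial_t+\omega\,\partial_\phi,\qquad F_{0i}=\alpha\,\partial_ix_3,$$

with $\alpha$ constant. The electric displacement $\Pi^i$ satisfies $\int\Pi^i\partial_ix_3=0$ by the Gauss law. Provided the trial value of $R$ is nonnegative, we obtain

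$$H\ge\omega(P-V)+\frac1{2\pi^2}\int d^3\sigma\,e^{-\Phi}\sqrt{R_{\rm trial}} .\tag{2.8}$$

*Choice of $\alpha$.* The trial field is $\mathcal F_{0i}=(\alpha+\beta)\partial_ix_3$, where $\beta=\rho^2\,k\cdot K/\Delta$. From (1.4),

$$(\alpha+\beta)^2+g(K,K)\,g_{33}=\frac{\rho^2}{\Delta}\left[\frac{\alpha^2}{\rho^2}-\rho^2(1-\alpha E)^2+c\,(\omega+\alpha B)^2\right].\tag{2.9}$$

The bracket is largest at $\rho=c=1$. There its minimum over $\alpha$ is $(a-1)/(1+B^2-E^2)<0$. We choose the minimizing $\alpha$. Then (2.9) is negative everywhere, and in particular $K$ is timelike.

*Removing the gauge field.* Add multiples of $K$ to the vectors $\partial_iX$ to make them $g$-orthogonal to $K$. This changes neither the determinant nor $\partial_ix_3$. Let $\gamma'\ge0$ be their Gram matrix with the $x_3$ components omitted. Taking the Schur complement of the $00$ entry gives

$$R_{\rm trial}=-g(K,K)\,\det\left[\gamma'_{ij}+\left(g_{33}+\frac{(\alpha+\beta)^2}{g(K,K)}\right)\partial_ix_3\,\partial_jx_3+\mathcal F'_{ij}\right],$$

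where $\mathcal F'$ is antisymmetric. The coefficient in parentheses is positive by (2.9). Adding a positive semidefinite matrix and an antisymmetric matrix to $\gamma'$ cannot lower its determinant. Hence $R_{\rm trial}\ge-g(K,K)\det\gamma'\ge0$.

Let $\tilde T$ be the tangent trivector of $\Sigma$ with its $x_3$ components omitted. Using (2.1) and $k\wedge K=(B+E\omega)\,\zeta\wedge\partial_t$, we find

$$e^{-2\Phi}R_{\rm trial}\ge\rho^2|\tilde T|^2-\omega^2|\zeta\wedge\tilde T|^2+\rho^4(B+E\omega)^2|\zeta\wedge\tilde T|^2\ge|\tilde T|^2-a|\zeta\wedge\tilde T|^2 .$$

Finally, decompose $\tilde T$ orthogonally according to its legs outside $S^5$. Each component contributes a nonnegative amount to the last expression, because $a\le1$ and $|\zeta|\le1$. Keeping only $T$ and using (2.8) proves (2.7).

### 2.3 An isoperimetric inequality

For integers $n\ge0$ and $0\le s\le1$ define

$$h_a(n+s^2)=n+s^{3/2}\sqrt{1-a(1-s)} .$$

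We now prove that

$$A_a\ge h_a(|V|)\qquad\text{for }-2\le a\le1 .\tag{2.10}$$

We use the classical theorem that balls minimize perimeter at fixed volume in $\mathbb R^4$ and in round spheres [16].

*Decomposition into layers.* The quotient of $S^5$ by the $\phi$ rotation is the hemisphere $d\theta^2+s\,d\Omega_3^2$. We parametrize it by the closed unit ball of $\mathbb R^4$, with $|y|=\sin\theta$. Let $m(y)$ be the winding number of the projected brane about $y$. Since $d(s^2{\rm vol}_3)=4\,d^4y$, we have $V=\frac2{\pi^2}\int m\,d^4y$.

The projected cycle is the sum of the oriented boundaries of the *layers* $\{m\ge j\}$ and $\{m\le-j\}$, $j\ge1$. The sum of their boundary measures does not exceed the area measure of the projected brane, counted with multiplicity ([17], 4.5.17). To a layer $\Omega$ we assign the volume $v=2|\Omega|/\pi^2\in[0,1]$, so that $V=\sum\pm v_j$.

Write $v=s^2$. On $[0,1]$,

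$$\frac{dh_a}{dv}=\frac{3G+as}{4\sqrt{sG}},\qquad\frac{d}{ds}\frac{dh_a}{dv}=-\frac{(1-a)(3G-as)}{8(sG)^{3/2}} .\tag{2.11}$$

For $-2\le a\le1$ the function $h_a$ is thus increasing and concave on $[0,1]$, with $h_a(0)=0$ and $h_a(1)=1$. Moving two volumes apart at fixed sum, until one reaches $0$ or $1$, does not increase $\sum h_a(v_j)$. Therefore

$$\sum_j h_a(v_j)\ge h_a\Big(\sum_j v_j\Big)\ge h_a(|V|).$$

It remains to show that each layer contributes at least $h_a(v)$ to $A_a$.

Let $dA$ and $dA_h$ be the area elements of the projected brane in the flat and hemisphere metrics, and let $\nu$ be its flat unit normal. The hemisphere metric stretches the radial direction by $c^{-1/2}$, so

$$|T|\,d^3\sigma\ge dA_h\ge dA,\qquad|\zeta\wedge T|\,d^3\sigma=\sqrt c\;dA_h=\sqrt{1-(y\cdot\nu)^2}\;dA .\tag{2.12}$$

*The case $0\le a\le1$.* By (2.12) the integrand of $A_a$ is at least $\sqrt{1-a+a(y\cdot\nu)^2}\,dA$. On the boundary of a layer, the Euclidean isoperimetric inequality and the divergence theorem give

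$$\frac1{2\pi^2}\int dA\ge v^{3/4},\qquad \frac1{2\pi^2}\int|y\cdot\nu|\,dA\ge v .$$

By Minkowski's inequality the layer contributes at least $\sqrt{(1-a)v^{3/2}+av^2}=h_a(v)$.

*The case $a=-b$, $0<b\le2$.* The integrand is now at least $\sqrt{1+bc}\;dA_h$. We map the hemisphere into the unit $S^4$, keeping the $S^3$ angles and replacing $\theta$ by $\tau$, where

$$\sin^6\tau=\frac{256}{27}\,z^3(1-z),\qquad z=\frac{bs}{1+b}\le\frac23 .\tag{2.13}$$

The angle $\tau$ increases with $\theta$ and stays below $\pi/2$. With $\lambda^2=27(1+b)^4/(256\,b^3)$ we have $\lambda\sin^3\tau=s^{3/2}\sqrt{1+bc}$. Put $u=\sin^2\tau$. The map has the following two properties.

(i) *It stretches the radial direction no more than the angular ones.* Differentiating (2.13) gives

$$\frac{\sin\theta}{\sin\tau}\,\frac{d\tau}{d\theta}=\frac{\cos\theta\,(3-4z)}{3(1-z)\cos\tau},$$

and we must show that this is at most 1. We have $c\le1-\frac32z$ and

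$$1-u^3=\tfrac1{27}(3-4z)^2(3+8z+16z^2).$$

It therefore suffices to prove

$$(1-z)^2(3+8z+16z^2)\ge3\left(1-\tfrac32z\right)(1+u+u^2).$$

Since $256/27<(13/6)^3$ and $(1-z)^{1/3}\le1-z/3$, we may replace $u$ by its upper bound $\frac{13}6z(1-z/3)$. The left side minus the right side then equals

$$\tfrac56z^2+\tfrac{235}{72}z^3+\tfrac{19}{54}z^4+\tfrac{169}{72}z^5\ge0 .$$

(ii) *The density of the $S^4$ volume with respect to $d^4y$ increases with $|y|$.* This density is proportional to $(3-4z)(1-z)^{-1/3}/\cos\tau$. Its logarithmic derivative with respect to $z$ is

$$\frac1{3(1-z)}\left[\frac{u\,(3-4z)}{2z(1-u)}-\frac{9-8z}{3-4z}\right].$$

This is nonnegative exactly when $u\ge u_1\equiv\frac{2z(9-8z)}{3(3-2z)}$. Now $u=u_1=1$ at $z=3/4$, and

$$\frac{d}{dz}\log\frac{u_1}{u}=\frac{(3-4z)^2}{3(1-z)(9-8z)(3-2z)}\ge0 .$$

Hence $u_1\le u$ for $z\le3/4$, which proves (ii).

By (i), the map multiplies area elements by at most $(\sin\tau/\sin\theta)^3=\sqrt{1+bc}/\lambda$. A layer therefore contributes at least $\lambda/2\pi^2$ times the perimeter of its image.

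By (ii), the volume of this image is at least that of the image of the centered ball with the same $v=s^2$. It is also less than half the volume of $S^4$. The isoperimetric inequality on $S^4$ then bounds the perimeter below by $2\pi^2\sin^3\tau(s)$. The layer contributes at least $\lambda\sin^3\tau=h_a(v)$, and (2.10) is proved.

### 2.4 The ground state

**Theorem 1.** *Let $B^2+2E^2\le2$ and $|E|<1$. Write $P=n+x$, with $n\ge0$ an integer and $0\le x<1$. Then*

$$H_0(P)=n+\varepsilon(x).\tag{2.14}$$

*This energy is attained by $n$ maximal giants together with the lightest round brane of angular momentum $x$. If $B+E\neq0$, it is strictly below the energy of the point-like graviton for every $P>0$.*

*Proof.* The minimum of $a(\omega)$ is $-B^2/(1-E^2)\ge-2$. So (2.7) and (2.10) give

$$H\ge h_{a(\omega)}(|V|)+\omega(P-V)\qquad\text{for all }\omega_-\le\omega\le\omega_+ .$$

Note that $h_1(|V|)=|V|\ge V$. Let $\bar H$ refer to angular momentum $x$.

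- If $V\le n$, take $\omega=\omega_+$. Then $H\ge V+\omega_+(P-V)\ge n+\omega_+x=n+\bar H(0)$.
- If $V=n+s^2$ with $0\le s\le1$, maximize over $\omega$. Then $H\ge n+\bar H(s)$.
- If $V\ge n+1$, take $\omega=\omega_-$. Then $H\ge n+1+\omega_-(x-1)=n+\bar H(1)$.

In each case (2.5) gives $H\ge n+\varepsilon(x)$. The stated configuration has this energy. The last assertion follows from (2.6) and $\omega_+>1$. ∎

### 2.5 Vibration modes

We now take $\mu=1$ and expand about the round giant, for any $B$ and $|E|<1$. The soliton has a smooth tip, near which $\rho=1+r^2+\dots$ in terms of the proper distance $r$.

The Born-Infeld action is invariant under $x_1\to-x_1$, under rotations about the tip, and under $(x_3,F)\to(-x_3,-F)$. The terms containing $\Xi$ start at fourth order. At quadratic order these fields therefore decouple from $\theta$ and $\phi$.

The linear term $\beta\,dt\wedge dx_3$ in $\mathcal F$ is absorbed by shifting the gauge potential. What remains are free fields on the induced metric $-(G/\Delta)dt^2+s\,d\Omega_3^2$. In terms of the $S^3$ harmonic number $l$, their frequencies are

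$$\Omega^2_{x_1,x_3}=\frac{G\,l(l+2)}{\Delta s},\qquad\Omega^2_{\rm gauge}=\frac{G\,(l+1)^2}{\Delta s},\qquad\Omega_{\rm tip}^2=\frac{G\,l(l+2)}{\Delta s}+\frac{2+4c(B+E\omega)^2}{\Delta}.$$

The mass in the last formula comes from expanding $\rho^2+\rho^4(B+E\omega)^2c$ about the tip. None of these modes grows.

For $\theta$ and $\phi$, eq. (2.1) gives $\mathcal L=-\sqrt{cs^3\det Q}+s^2\dot\phi$, where

$$Q_{11}=1-D\dot\theta^2+\frac{|\nabla\theta|^2}s,\qquad Q_{22}=\frac1c-a(\dot\phi)+\frac{|\nabla\phi|^2}s,\qquad Q_{12}=-\frac{a'(\dot\phi)}2\,\dot\theta+\frac{\nabla\theta\cdot\nabla\phi}s$$

and $\nabla$ is the gradient on the unit $S^3$. Let $\eta$ and $\psi$ be the amplitudes of $\delta\theta$ and $\delta\phi$ in one harmonic. Using $a'^2/4=Da+B^2$, $\Delta=D+B^2c$ and (2.11), we find

$$2\mathcal L_2=m_1\dot\eta^2+m_2\dot\psi^2+2\kappa\,\eta\dot\psi-k_1\eta^2-k_2\psi^2 .$$

Here $\kappa=\partial_\theta\partial_\omega L$ and

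$$m_1=\frac{s^{3/2}\Delta}{\sqrt G},\qquad m_2=\frac{c\,m_1}G,\qquad k_2=c\sqrt{\frac sG}\;l(l+2),$$

$$k_1=\sqrt{\frac s{G^3}}\left[l(l+2)G^2-c(1-a)(3G-as)\right]=\sqrt{\frac s{G^3}}\left[(l-1)(l+3)G^2+s\big(3-a(a+2)c\big)\right].$$

The frequencies obey

$$(k_1-m_1\Omega^2)(k_2-m_2\Omega^2)=\kappa^2\Omega^2 .\tag{2.15}$$

Without deformation this gives $\Omega=l$ and $\Omega=l+2$, as in [3].

For $l=0$ the roots are $\Omega^2=0$ and $\Omega^2=\partial_\theta^2H_r/m_1\ge0$. For $l\ge1$ we have $k_2>0$. Both roots $\Omega^2$ are then real, and one is negative exactly when $k_1<0$. Since $k_1$ increases with $l$, the round giant has an exponentially growing bosonic mode if and only if

$$a(a+2)\,c>3 ,\tag{2.16}$$

and in that case the $l=1$ mode grows.

## 3 Giant Graviton in Magnetic Melvin Spacetime

### 3.1 The critical field

Let $E=0$, $B>0$ and $b=-a=B^2-\omega^2$. Eq. (2.3) becomes

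$$H_r^2=(1+B^2c)\left[P^2+\frac sc(P-s)^2\right]=\left(B^2+\frac1c\right)\left(P^2-2Ps^2+s^3\right).\tag{3.1}$$

For $0<P<1$ the first form shows that the minimum has $s\ge P$. The second shows that a stationary point has $s<4P/3$ and satisfies

$$B^2=\frac{s-P}{s}\cdot\frac{2sc+s-P}{c^2}\cdot\frac1{4P-3s}.\tag{3.2}$$

On $P<s<\min(1,4P/3)$ all three factors are positive and increasing, and their product runs from $0$ to $\infty$. So there is exactly one stationary point with $s\ge P$. It is the round giant, and it depends continuously on $P$.

Conversely, consider any stationary round solution with $a<1$ and $0<s<1$. From $\partial_sL=0$ and $P=\partial_\omega L$,

$$\omega=\frac{3-b+4bc}{4\sqrt{(1-c)(1+bc)}},\qquad P=\frac{3s}4+\frac{s^2}{4G}.\tag{3.3}$$

Since $G>s$, we have $0<P<s$. This solution is therefore the round giant for its value of $P$.

By (2.16) the giant is marginal when $b>3$ and $c=3/(b(b-2))$. Eq. (3.3) then gives $\omega=(6-b)\sqrt b/(4\sqrt{b-3})$, and hence

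$$B^2=q(b)\equiv\frac{b(b-2)(b+6)}{16(b-3)},\qquad P=p(b)\equiv\frac{(b-3)(b+1)(4b-3)}{4b^2(b-2)} .\tag{3.4}$$

The function $p=\left(1-\frac3{b(b-2)}\right)\left(1-\frac3{4b}\right)$ is increasing. The function $q$ diverges at both ends of $(3,\infty)$. Its derivative has the sign of $2b^3-5b^2-24b+36$, which increases on this interval and vanishes at $b_c\approx4.314$.

**Theorem 2.** *Let $E=0$, $\mu=1$, $0<P<1$, and define $B_c^2=q(b_c)\approx4.897$. For $B\le B_c$ the round giant has no exponentially growing bosonic mode. For $B>B_c$ it has one if and only if*

$$p(b_1)<P<p(b_2),$$

*where $3<b_1<b_2$ are the two solutions of $q(b)=B^2$.*

*Proof.* The quantity $3-b(b-2)c$ is continuous in $P$, and its zeros are given by (3.4). It is positive near $P=1$, because $c\to0$ there and $-1\le b\le B^2$. It is also positive near $P=0$. Indeed $s\to0$ there, and $b\ge3$ would make $\omega$ in (3.3) diverge, contradicting $\omega^2\le1+B^2$.

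For $B\le B_c$ there is at most one zero, so the quantity is never negative. For $B>B_c$ there are exactly two, and it suffices to exhibit one unstable giant. Take $b_1<b<b_2$, so that $q(b)<B^2$. The marginal angular velocity for this $b$ is then smaller than $\sqrt{B^2-b}$. At fixed $b$, the expression for $\omega$ in (3.3) tends to $+\infty$ as $c\to1$. It therefore equals $\sqrt{B^2-b}$ at some $c$ above the marginal value. This gives a round giant that satisfies (2.16). ∎

Let us compare with [6].

1. The magnetic field does favor the giant. Setting $s=P$ in (3.1) gives $\varepsilon(P)\le P\sqrt{1+B^2(1-P)}$, whereas the point-like graviton has energy $P\sqrt{1+B^2}$.
2. By (3.1), some single round brane is lighter than the point-like graviton exactly when
$$0<P<P_c=\max_{0\le c\le1}(1-c)\left[1+B^2c+B\sqrt{c(1+B^2c)}\right].$$
This is the corrected critical angular momentum, and it increases with $B$. It disappears once the brane may split, since $n+\varepsilon(x)<\omega_+P$ for every $P>0$.
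3. At $B=4$, the value used in [6], the roots are $b_1\approx3.125$ and $b_2\approx12.51$. The round giant is then unstable for $0.11\lesssim P\lesssim0.92$, although it is lighter than the point-like graviton. The growing mode displaces it sideways and cannot be seen in a round ansatz.

### 3.2 Strong magnetic field

**Theorem 3.** *Let $E=0$, $B>0$ and $P=n+x$ as in Theorem 1. Define $\chi\in[0,\pi)$ by $\pi x=\chi-\sin\chi\cos\chi$. Then*

$$\frac{2B}{3\pi}\sin^3\chi\ \le\ H_0(P)\ \le\ \frac{2B}{3\pi}\sin^3\chi+P+\frac12 .\tag{3.5}$$

*Proof.* The case $x=0$ follows from (2.7) at $\omega=0$ and from $n$ maximal giants. Assume $x>0$.

A geodesic ball of radius $\vartheta$ in $S^5$ has volume $\pi^3v$ and boundary area $4\pi^3I(v)$, where

$$v=\frac8{3\pi}\int_0^\vartheta\sin^4\vartheta'\,d\vartheta',\qquad I=\frac2{3\pi}\sin^4\vartheta,\qquad\frac{dI}{dv}=\cot\vartheta .$$

Thus $I$ is concave, is symmetric about $v=1/2$, and vanishes at $v=0$ and $v=1$. Its extension with period 1 is even and subadditive.

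Each layer of section 2.3 lifts to a $\phi$-invariant subset of $S^5$ with volume $\pi^3v_j$ and perimeter $2\pi\int\sqrt c\,dA_h$. The isoperimetric inequality on $S^5$ and (2.12) give

$$\frac1{2\pi^2}\int|\zeta\wedge T|\,d^3\sigma\ge\sum_jI(v_j)\ge I(V).$$

For $|\omega|\le B$ it follows that $A_a\ge\sqrt{B^2-\omega^2}\,I(V)$. Maximizing (2.7) over these $\omega$ yields

$$H\ge B\sqrt{I(V)^2+(P-V)^2}.\tag{3.6}$$

The right side is smallest for some $V=n+v$ with $0\le v\le1$. The endpoints are not minima, since $I^2=O(v^{8/5})$ near $v=0$, and similarly near $v=1$. The stationarity condition is

$$x=v+I\cot\vartheta=\frac{\vartheta-\sin\vartheta\cos\vartheta}{\pi}.$$

Its only solution is $\vartheta=\chi$, where (3.6) equals $BI/\sin\chi$. This is the lower bound.

For the upper bound, take the boundary of the region $y_1\ge\cos\chi$, placed at $\rho=1$ and $\phi=0$, with $F=0$. It has $V=v(\chi)$ and consists of two pieces.

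- One piece lies on the Melvin axis $c=0$ and has area $2\pi^2x$. We leave it at rest. Its energy is $x$.
- The other is half of a three-sphere of radius $\sin\chi$, with area $\pi^2\sin^3\chi$. We give it the velocity $\sqrt c\,\dot\phi=\sqrt{1+B^2c}\,\cos\chi$.

On the second piece $\mathcal L=-|T|\sqrt{1+B^2c-c\dot\phi^2}$. The momentum density is $\sqrt c\,|T|\cot\chi$ and the energy density is $\sqrt{1+B^2c}\,|T|/\sin\chi$. The total angular momentum is therefore $v+I\cot\chi=x$. Since $\sqrt{1+B^2c}\le1+B\sqrt c$, the total energy is at most

$$x+\tfrac12\sin^2\chi+\frac{BI}{\sin\chi}.$$

Adding $n$ maximal giants proves the upper bound. ∎

By (3.1), a round brane has $H_r\ge B\sqrt{s^3c+(P-s^2)^2}$. For $0<s<1$ we have $s^{3/2}\sqrt c>I(s^2)$, because $S^1\times S^3$ does not bound a geodesic ball. For each $0<P<1$, the limit of $H_0/B$ is therefore strictly smaller than that of $\varepsilon/B$. At $P=1/2$ the two limits are $2/(3\pi)\approx0.212$ and $\sqrt{11/108}\approx0.319$. The brane gains this energy by placing part of itself on the Melvin axis, where the field does not raise its tension.

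## 4 Giant Graviton in Electric Melvin Spacetime

Let $B=0$ and $0<|E|<1$. Then $a=(1-E^2)\omega^2\ge0$, and (2.3) becomes

$$H_r(s)=\sqrt{\frac{(P-s^2)^2}{(1-E^2)\,c}+s^3}.\tag{4.1}$$

Setting $s=P$ gives, for $0<P<1$,

$$\varepsilon(P)\le P\sqrt{\frac{1-E^2P}{1-E^2}}<\frac P{\sqrt{1-E^2}}=H_r(0).\tag{4.2}$$

We draw three conclusions.

1. The giant is lighter than the point-like graviton. At small $E$ the bound in (4.2) lies below the point-like energy by $E^2P^2/2$, whereas [6] found the giant above it by that amount. The difference comes from the RR flux. Up to an overall factor, (4.1) describes an undeformed brane whose tension is reduced by $\sqrt{1-E^2}$ while its charge is unchanged.
2. Theorem 1 covers the whole range $|E|<1$. No state is lighter than $n$ maximal giants and one round giant.
3. Since $0\le a\le1$ and $c<1$, condition (2.16) is never met. The electric field has no analogue of $B_c$.

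## 5 Conclusion

Earlier work on giant gravitons in Melvin geometries compared a round brane with a point-like one. With the RR flux corrected, we have shown that the electric field and the magnetic field each favor the giant. For $B^2+2E^2\le2$ we have determined the lowest energy among all our states, at every angular momentum. Energy conservation then rules out any decay of this configuration into another such state, whether by tunneling, splitting or a change of shape. The magnetic stabilization has a sharp limit $B_c$. At strong field the lowest energy is given to leading order by (3.5) and lies below that of the round giant.

Several questions remain open. For $B^2>2$ we have not found the exact ground state at finite $B$. In particular, we do not know whether the round giant remains the absolute minimum up to $B_c$. The non-spherical brane of section 3.2 is a trial state with the correct leading energy, and we do not claim that it is a stationary solution. Our global bounds do not cover branes on which $\Xi$ is nonzero, such as dual giants. Finally, the analysis is classical and treats the brane as a probe, so it does not address the stability of the backgrounds themselves.

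## REFERENCES

1. J. McGreevy, L. Susskind and N. Toumbas, "Invasion of the giant gravitons from anti-de Sitter space," [hep-th/0003075].
2. M. T. Grisaru, R. C. Myers and O. Tafjord, "SUSY and Goliath," [hep-th/0008015]; A. Hashimoto, S. Hirano and N. Itzhaki, "Large branes in AdS and their field theory dual," [hep-th/0008016].
3. S. R. Das, A. Jevicki and S. D. Mathur, "Vibration modes of giant gravitons," [hep-th/0009019].
4. S. R. Das, S. P. Trivedi and S. Vaidya, "Magnetic moments of branes and giant gravitons," [hep-th/0008203]; D. C. Page and D. J. Smith, "Giant gravitons in non-supersymmetric backgrounds," [hep-th/0204209].
5. R. de Mello Koch, N. Ives, J. Smolic and M. Smolic, "Unstable giants," [hep-th/0509007]; M. Pirrone, "Giants on deformed backgrounds," [hep-th/0609173]; E. Imeroni and A. Naqvi, "Giants and loops in beta-deformed theories," [hep-th/0612032]; S. D. Avramis, K. Sfetsos and D. Zoakos, "Complex marginal deformations of D3-brane geometries, their Penrose limits and giant gravitons," [arXiv:0704.2067].
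6. W.-H. Huang, "Electric/magnetic field deformed giant gravitons in Melvin geometry," Phys. Lett. B635 (2006) 141 [hep-th/0602019].
7. W.-H. Huang, "Semiclassical strings in electric and magnetic fields deformed $AdS_5\times S^5$ spacetimes," Phys. Rev. D73 (2006) 026007 [hep-th/0512117].
8. W.-H. Huang, "Thermal giant graviton with non-commutative dipole field," [arXiv:0709.0320].
9. G. Georgiou and D. Zoakos, "Giant gravitons on the Schrödinger pp-wave geometry," [arXiv:2002.05460]; "Giant gravitons in the Schrödinger holography," [arXiv:2010.03952].
10. J. Gutowski, G. Papadopoulos and P. K. Townsend, "Supersymmetry and generalized calibrations," [hep-th/9905156]; E. J. Hackett-Jones and D. J. Smith, "Type IIB Killing spinors and calibrations," [hep-th/0405098].
11. F. Ferrari and A. Rovai, "Holography, probe branes and isoperimetric inequalities," [arXiv:1411.1887].
12. A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo and M. R. Posteraro, "Some isoperimetric inequalities on $\mathbb R^N$ with respect to weights $|x|^\alpha$," J. Math. Anal. Appl. 451 (2017) 280; H. Li and B. Xu, "A class of weighted isoperimetric inequalities in hyperbolic space," [arXiv:2210.12632].
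13. E. Witten, "Anti-de Sitter space, thermal phase transition, and confinement in gauge theories," [hep-th/9803131]; G. T. Horowitz and R. C. Myers, "The AdS/CFT correspondence and a new positive energy conjecture for general relativity," [hep-th/9808079].
14. O. Lunin and J. Maldacena, "Deforming field theories with $U(1)\times U(1)$ global symmetry and their gravity duals," [hep-th/0502086]; E. Imeroni, "On deformed gauge theories and their string/M-theory duals," [arXiv:0808.1271].
15. A. A. Tseytlin, "Self-duality of Born-Infeld action and Dirichlet 3-brane of type IIB superstring theory," [hep-th/9602064]; M. B. Green and M. Gutperle, "Comments on three-branes," [hep-th/9602077].
16. Yu. D. Burago and V. A. Zalgaller, *Geometric Inequalities*, Springer (1988).
17. H. Federer, *Geometric Measure Theory*, Springer (1969).
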